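# The codegree Turán density of $K_{r+1}^r$ is $1-\Theta(1/r)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lo and Markström conjectured that the complete $r$-uniform hypergraph on $r+1$ vertices has codegree Turán density $1/2$ for every $r\ge2$. We disprove this for every $r\ge4$, and we show that the density is $1-\Theta(1/r)$. For each fixed $s$, we also determine the order of $1-\pi_{\rm co}(K_{r+s}^r)$ up to a factor $\log r$.

## 1. Introduction

A *Turán $(t,r)$-system* on an $n$-set $V$ is a family $T$ of $r$-subsets such that every $t$-subset of $V$ contains a member of $T$. The *codegree* of an $(r-1)$-set is the number of members containing it, and $\Delta(T)$ is the maximum codegree. Put
$$\tau(t,r)=\lim_{n\to\infty}\ \min_T\ \Delta(T)/n .$$
The limit exists by a result of Mubayi and Zhao [9]. Taking complements gives $\tau(t,r)=1-\pi_{\rm co}(K_t^r)$, where $\pi_{\rm co}$ is the codegree Turán density.

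Let $\tau_0(t,r)$ be the limit of $\min_T|T|/\binom nr$. Double counting gives
$$\tau(t,r)\ge\tau_0(t,r)\ge 1\Big/\binom tr. \tag{1}$$

### Previous results

Czygrinow and Nagle [1] conjectured that $\tau(4,3)=1/2$. Lo and Markström [7] proved that $\tau(r+s,r)\le 1/(s+1)$. They noted that a construction of Giraud [5] also gives $\tau(5,4)\le1/2$, and they extended the conjecture to all uniformities.

**Conjecture (Lo–Markström [7]).** For every $r\ge2$, $\pi_{\rm co}(K_{r+1}^r)=1/2$. Equivalently, $\tau(r+1,r)=1/2$.

Sidorenko [11] proved that $\tau(r+s,r)\le2^{-s}$ for $r\ge2\lceil s/2\rceil$, which again gives $1/2$ when $s=1$. For fixed $r\ge 3$ and $t\to\infty$, Lo and Zhao [8] proved that $\tau(t,r)=\Theta(\log t/t^{r-1})$. To my knowledge, the bound $\tau(r+1,r)\le 1/2$ had not been improved for any $r$, and no upper bound on $\tau(r+s,r)$ tending to zero with $r$ was known for any fixed $s$.

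Much more is known about $\tau_0$. After work of Kim and Roush [6], Frankl and Rödl [3] and others, Pikhurko disproved a conjecture of de Caen by proving the following theorem, which we shall use.

**Theorem A (Pikhurko [10]).** For every $s\ge1$ there is a constant $\mu_s$ such that $\tau_0(m+s,m)\le\mu_s m^{-s}$ for all $m\ge1$.

Gao, Kuang, Pikhurko and Wang [4] recently improved the constant for $s=1$. These results bound the number of edges and give no upper bound on $\tau$.

### New results

**Theorem 1.** For every $r\ge4$, $\pi_{\rm co}(K_{r+1}^r)\ge 29/51>0.568$. Thus the Lo–Markström conjecture fails for every $r\ge4$.

**Theorem 2.** There is an absolute constant $C$ such that, for every $r\ge2$,
$$1-\frac Cr\le\pi_{\rm co}(K_{r+1}^r)\le1-\frac1r .$$

**Theorem 3.** For every $s\ge1$ there is a constant $C_s$ such that, for every $r\ge2$,
$$\binom{r+s}{s}^{-1}\le\tau(r+s,r)\le C_s\frac{\log r}{r^s}.$$

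The lower bound in Theorem 3 is (1). The upper bound in Theorem 2 is also standard. Indeed, suppose that an $r$-set $e$ is not in a Turán $(r+1,r)$-system $T$. Then every vertex outside $e$ forms a member of $T$ with some $r-1$ vertices of $e$, so $r\Delta(T)\ge n-r$. Our contribution is the constructions.

### Method

Some of our constructions are related to one that Ding, Liu, Wang and Yang [2] used to study 3-graphs of codegree density zero. They give each vertex of one part an independent random link on another part. The structure of the links excludes the forbidden configuration for every outcome, while their independence controls the codegrees. Three such pieces are then joined cyclically.

Section 2 resembles this scheme, with random equivalence relations in place of their geometric graphs, and Lemma 4 loosely adapts its division into parts. In Sections 3 and 5, the independent links are indexed by sets of vertices. Section 4 uses an algebraic construction to avoid a logarithmic loss.

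We write $X+v$ and $X-v$ for adding and deleting one element of a set or multiset. We use the symmetric Lovász local lemma and the usual Chernoff–Hoeffding bounds, including their hypergeometric and Poisson forms. We also use the following fact. If the probabilities of some independent events sum to at most $\mu$, then
$$\Pr(\text{at least } i\text{ of them occur})\le\mu^i/i!. \tag{2}$$

## 2. Proof of Theorem 1

We first show that $\tau(5,4)\le22/51$. Take disjoint sets $V_0,V_1,V_2$ of size $N$, indexed modulo 3. Each $b\in V_{i+1}$ carries an equivalence relation $\sim_b$ on $V_i$.

Let $(A,B,C)$ range over the three cyclic shifts of $(V_0,V_1,V_2)$. The letters $a,b,c$, with or without primes, denote distinct vertices of $A,B,C$ respectively. Let $T$ consist of the following 4-sets:

- **(T1)** all 4-subsets of $A$;
- **(T2)** $aa'a''b$, if $a,a',a''$ are pairwise inequivalent under $\sim_b$;
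- **(T3)** $aa'bb'$, if the statements $a\sim_b a'$ and $a\sim_{b'}a'$ are both true or both false;
- **(T4)** $aa'bc$, if $a\sim_b a'$.

Rule (T3) extends the parity rule in Giraud's construction [5].

**Covering.** A 5-set with four vertices in one part is covered by (T1). Up to a cyclic shift, four cases remain.

- For $aa'bb'b''$, two of the three relations agree on the pair $aa'$, so (T3) applies.
- For $aa'a''bc$, either (T2) or (T4) applies.
- For $aa'bb'c$, rule (T4) applies if $a\sim_ba'$ or $a\sim_{b'}a'$. Otherwise (T3) applies.
- For $aa'a''bb'$, suppose that (T3) does not apply. Then each pair in $\{a,a',a''\}$ is related by exactly one of $\sim_b$ and $\sim_{b'}$. An equivalence relation on three points relates 0, 1 or 3 pairs. The two counts sum to 3, so one of them is 0, and (T2) applies.

Thus $T$ is a Turán $(5,4)$-system for every choice of the relations.

**Codegrees.** Independently, each vertex $b$ chooses $\kappa_b=3$ with probability $9/17$ and $\kappa_b=4$ otherwise. It then colours the vertices of the preceding part independently and uniformly with $\kappa_b$ colours. Let $\sim_b$ be equality of these colours.

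The probabilities that a given pair is equivalent, and that a given triple is pairwise inequivalent, are respectively
$$\frac9{17}\cdot\frac13+\frac8{17}\cdot\frac14=\frac5{17},\qquad \frac9{17}\cdot\frac29+\frac8{17}\cdot\frac38=\frac5{17}.$$

Fix a triple $S$. Condition on the numbers $\kappa_u$ for $u\in S$ and on the colours that vertices of $S$ give to vertices of $S$. The events $S+v\in T$, for $v\notin S$, are then independent, with the following probabilities.

| $S$ | $v\in A$ | $v\in B$ | $v\in C$ |
|---|---|---|---|
| $aa'a''$ | $1$ | $5/17$ | $0$ |
| $aa'b$ with $a\sim_ba'$ | $0$ | $5/17$ | $1$ |
| $aa'b$ with $a\not\sim_ba'$ | $1-2/\kappa_b\le1/2$ | $12/17$ | $0$ |
| $abb'$ | $\le5/8$ | $0$ | $5/17$ |
| $abc$ | $\le1/3$ | $\le1/3$ | $\le1/3$ |

The first probability in the fourth row is $\frac1{\kappa_b\kappa_{b'}}+(1-\frac1{\kappa_b})(1-\frac1{\kappa_{b'}})$. The last entry of that row comes from (T4) for the shift $(B,C,A)$.

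Every row sums to at most $22/17$. By Hoeffding's inequality and a union bound, with high probability $\Delta(T)\le(22/17+o(1))N$. Hence $\tau(5,4)\le22/51$.

**Larger $r$.** It remains to apply the known inequality $\tau(r+2,r+1)\le\tau(r+1,r)$ (see [7, 11]). We include a proof.

Let $T$ be a Turán $(r+1,r)$-system on $[n]$ with $\Delta(T)\le\delta n$. For each $u\in[n]$, let $T_u$ be an independent, uniformly permuted copy of $T$. The $(r+1)$-sets $e$ with $e-\min e\in T_{\min e}$ form a Turán $(r+2,r+1)$-system.

Fix an $r$-set $S$ with minimum $u$. The vertices $v<u$ extend $S$ independently, each with probability at most $\delta+o(1)$. A vertex $v>u$ outside $S$ extends $S$ exactly when it lies in the neighbourhood of $S-u$ in $T_u$. Given its size, which is at most $\delta n$, this neighbourhood is a uniformly random subset of the complement of $S-u$. So with high probability all codegrees are at most $(\delta+o(1))n$. ∎

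## 3. Reduction to a ground set of polynomial size

**Lemma 4.** Let $r\ge8s$. Suppose that a family $\mathcal A$ of subsets of $[M]$ has the following properties.

- **(A1)** Every $X\subseteq[M]$ with $r/2\le|X|\le r+s$ contains a member of $\mathcal A$ of size $|X|-s$.
- **(A2)** For every $Y\subseteq[M]$ with $|Y|\le r-1$, at most $\alpha M$ elements $v\notin Y$ satisfy $Y+v\in\mathcal A$.

Then $\tau(r+s,r)\le\alpha+r/M+\mu_s(8/r)^s$.

*Proof.* Let $n\to\infty$ through multiples of $M$, and partition $[n]$ into $M$ equal cells indexed by $[M]$. For $Q\subseteq[n]$, define:

- $O(Q)\subseteq[M]$, the set of cells containing an odd number of vertices of $Q$;
- $L(Q)$, the set consisting of the least vertex of $Q$ in each cell that $Q$ meets;
- $F(Q)=Q\setminus L(Q)$.

Put $\theta=\mu_s(8/r)^s$. For each $L\subseteq[n]$ with $m:=r-|L|\ge r/8$, let $T_L$ be an independent, uniformly permuted copy of a Turán $(m+s,m)$-system on $[n]$ of density at most $\theta+o(1)$. Such systems exist by Theorem A.

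Let $T$ consist of the $r$-sets $e$ for which at least one of the following holds:

1. $O(e)\in\mathcal A$;
2. $|F(e)|\ge r/8$ and $F(e)\in T_{L(e)}$.

Let $|Q|=r+s$. If $|F(Q)|\le r/4$, then at least $|Q|-2|F(Q)|\ge r/2$ cells contain exactly one vertex of $Q$. By (A1), removing some $s$ cells from $O(Q)$ gives a member of $\mathcal A$. Deleting one vertex of $Q$ from each of these cells gives a member of $T$.

If $|F(Q)|>r/4$, then $r-|L(Q)|=|F(Q)|-s\ge r/8$. So $F(Q)$ contains some $f\in T_{L(Q)}$. The set $e=L(Q)\cup f$ has $L(e)=L(Q)$ and $F(e)=f$, and hence belongs to $T$. Thus $T$ is a Turán $(r+s,r)$-system.

Now fix an $(r-1)$-set $S$. At most $rn/M$ vertices lie in cells meeting $S$. For any other vertex $v$, the set $O(S+v)$ is obtained from $O(S)$ by adding the cell of $v$. Moreover,
$$L(S+v)=L(S)+v,\qquad F(S+v)=F(S).$$
By (A2), condition 1 holds for at most $\alpha n$ of these vertices. Condition 2 refers to a different system $T_{L(S)+v}$ for each $v$. It therefore holds independently for these vertices, each time with probability at most $\theta+o(1)$. Hoeffding's inequality and a union bound over $S$ finish the proof. ∎

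**Proof of Theorem 3.** We may assume that $r$ is large in terms of $s$. Put
$$M=r^{s+1},\qquad d=2s(s+1)+1,\qquad p=d(2s)^s\,\frac{\ln r}{r^s}.$$
Include each subset of $[M]$ of size at most $r$ in $\mathcal A$ independently with probability $p$, and let $\alpha=2p$.

A given $X$ violates (A1) with probability at most $\exp(-p(r/(2s))^s)=r^{-d}$. A given $Y$ violates (A2) with probability at most $e^{-pM/3}\le r^{-d}$.

Each of these events depends on at most $M^s$ of the random choices, and each choice affects at most $M^s+r\le2M^s$ events. So the dependency degree is at most $2M^{2s}=2r^{d-1}$. The local lemma gives a family satisfying (A1) and (A2), and Lemma 4 applies. ∎

## 4. Colourings controlled by one deletion

To remove the logarithm when $s=1$, we construct colourings of multisets with two properties. Deleting a suitable element of a typical multiset produces any desired colour. Adding a random element to any multiset is unlikely to produce a given colour.

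Let $\Omega$ be a finite probability space, whose elements we call *letters*. Let $\Pi_\Omega(k)$ be the multiset formed by a $\mathrm{Poisson}(k)$ number of independent random letters. Equivalently, the multiplicities of the letters $\omega$ are independent Poisson variables with means $k\Pr(\omega)$.

**Definition.** Let $k\ge2$ be an integer. A *$(k,p)$-code* consists of a space $\Omega$, a colouring $h$ of all finite multisets of letters with finitely many colours, and a family of multisets called *good*, such that:

- **(C1)** adding a letter to a good multiset gives a good multiset;
- **(C2)** if $x$ is good, then every colour equals $h(x-u)$ for some $u\in x$;
- **(C3)** for every multiset $x$ and every colour $c$, a random letter $v$ satisfies $\Pr(h(x+v)=c)\le p$;
- **(C4)** $\Pi_\Omega(k)$ is good with probability at least $1-k^{-100}$.

Suppose there are $l$ colours. By (C3), $p\ge1/l$. A good multiset has at least $l$ elements, so (C4) gives $k=\mathbb E|\Pi_\Omega(k)|\ge l/2$. Hence
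$$l\le2k,\qquad p\ge\frac1l\ge\frac1{2k}. \tag{3}$$

We want codes with $k$ arbitrarily large and $pk$ bounded. The next lemma increases $k$ while barely increasing $pk$.

**Lemma 5.** There are absolute constants $k_0,C_0$ with the following property. Suppose that a $(k,p)$-code exists with $k\ge k_0$, and that $q$ is a prime with $k^{20}\le q\le k^{24}$. Then there is a $(K,p')$-code with
$$K=qk(k+1)+k^4,\qquad p'K\le(1+C_0/k)\,pk .$$

The idea is to divide the letters into blocks and use the old code in each block. A checksum selects the block from which to delete, as in the classical constructions [3, 6]. A few blocks may fail to be good. To repair them, we let a small number of *seed letters* determine the division into blocks. Failure is so rare that, after a seed letter is deleted, the remaining multiset can identify the failure and supply a missing colour.

*Proof.* Let $(\Omega,h)$ be the old code, and identify its colours with $\mathbb Z_l$. Put $D=100$ and $J=D^2$. Throughout, $k$ is sufficiently large.

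Let $\Gamma=(\mathbb Z_k\setminus\{0\})\times\mathbb Z_l$, and give this set an arbitrary abelian group operation $\oplus$. By (3), $|\Gamma|=(k-1)l\le2k^2$. The new colour set is $\mathbb F_q\times\Gamma$.

Choose a Sidon set $Z\subseteq\mathbb F_q$ of size $k^6$. This means that $z_1+z_2=z_3+z_4$ with all $z_i\in Z$ implies $\{z_1,z_2\}=\{z_3,z_4\}$. A greedy choice works, because each step excludes at most $k^{18}+k^{12}<q$ elements. Every nonzero element of $\mathbb F_q$ has at most one representation as a difference of two elements of $Z$.

Fix a map $z\mapsto(i(z),\rho(z))$ from $Z$ onto $[J]\times\Gamma$ whose fibres all have size at least $k^4/(4J)$.

**The letters.** There are two kinds of new letters.

- With probability $qk(k+1)/K$, a random letter is a *main letter* $v=(P_v,\lambda_v,g_v,\omega_v)$. Its four entries are independent. Here $P_v$ is a uniformly random polynomial over $\mathbb F_q$ of degree less than $D$. The entries $\lambda_v\in\mathbb Z_k$ and $g_v\in\Gamma$ are uniform. Finally, $\omega_v=(\omega_v(\sigma))_{\sigma\in\mathbb F_q}$ is a list of independent random letters of $\Omega$.
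- With probability $k^4/K$, it is a *seed letter* $v=(z_v,\lambda_v)$, uniform in $Z\times\mathbb Z_k$.

For a multiset $x$ of new letters, define, counting multiplicities,
$$\sigma(x)=\sum_{v\text{ seed}}z_v,\qquad \lambda(x)=\sum_{v}\lambda_v,\qquad g(x)=\bigoplus_{v\text{ main}}g_v,\qquad P_x(\xi)=\xi^D+\sum_{v\text{ main}}P_v(\xi).$$

For $\sigma,j\in\mathbb F_q$ and $\lambda\in\mathbb Z_k$, the *block* $x[\sigma,j,\lambda]$ is the multiset of old letters $\omega_v(\sigma)$, taken over the main letters $v\in x$ with $P_v(\sigma)=j$ and $\lambda_v=\lambda$. Put
$$B(x)=\{(\sigma,j)\in\mathbb F_q^2:\ x[\sigma,j,\lambda]\text{ is not good for some }\lambda\}.$$
We list the pairs of $B(x)$ according to a fixed ordering of $\mathbb F_q^2$.

The objects $g(x)$, $P_x$ and $B(x)$ depend only on the main letters. By (C1) for the old code,
$$B(x+v)\subseteq B(x)\quad\text{for every letter }v. \tag{4}$$

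**The colouring.** Call $z\in Z$ a *candidate* for $x$ if the $i(z)$-th pair $(b,j)$ of $B(x)$ exists and satisfies $b=\sigma(x)+z$. Define $h'$ by the following rules.

- **(R1)** If $\lambda(x)\ne0$, put
$$h'(x)=\Big(P_x(\sigma(x)),\ \Big(\lambda(x),\ \sum_{j,\lambda}h\big(x[\sigma(x),j,\lambda]\big)\Big)\Big).$$
- **(R2)** If $\lambda(x)=0$, $|B(x)|\le J$, and $x$ has exactly one candidate $z$, with corresponding pair $(b,j)$, put
$$h'(x)=\big(P_x(b)-j,\ g(x)\oplus\rho(z)\big).$$
- **(R3)** In all other cases, put $h'(x)=\big(P_x(\sigma(x)),\,g(x)\big)$.

Declare $x$ to be good if both of the following hold:

- **(G1)** $|B(x)|\le J$;
- **(G2)** for every $(i,\rho,\lambda)\in[J]\times\Gamma\times\mathbb Z_k$, the multiset $x$ contains at least $J+1$ distinct seed letters $(z,\lambda)$ with $(i(z),\rho(z))=(i,\rho)$.

Property (C1) follows from (4). We check the other three properties.

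**Property (C2).** Let $x$ be good. Fix a target colour $(a,c)$, where $c=(\nu,c_0)\in\Gamma$. Put $\sigma=\sigma(x)$ and $j=P_x(\sigma)-a$.

Suppose first that $(\sigma,j)\notin B(x)$. Then the block $x[\sigma,j,\lambda(x)-\nu]$ is good. Deleting a main letter belonging to this block gives a multiset $x'$ with
$$\sigma(x')=\sigma,\qquad\lambda(x')=\nu\ne0,\qquad P_{x'}(\sigma)=a .$$
Only one term of the sum in (R1) changes. By (C2) for the old code, we can choose the deleted letter so that the sum becomes $c_0$. Then $h'(x')=(a,c)$.

Suppose instead that $(\sigma,j)$ is the $i$-th pair of $B(x)$. Choose $\rho$ with $g(x)\oplus\rho=c$. By (G2), there are $J+1$ distinct values of $z$ with $(z,\lambda(x))\in x$ and $(i(z),\rho(z))=(i,\rho)$. Deleting one such letter gives $x'$ with the same main letters, with $\lambda(x')=0$, and with $\sigma(x')=\sigma-z$. In particular, $z$ is a candidate for $x'$.

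If $x'$ has another candidate $z'\ne z$, then $z'-z=b-\sigma$, where $b$ is the first coordinate of some pair in $B(x)$. There are at most $J$ such values of $b$, and by the Sidon property each rules out at most one $z$. So for one of our $J+1$ choices, $z$ is the only candidate. For this choice, (R2) gives $h'(x')=(P_x(\sigma)-j,\,c)=(a,c)$.

**Property (C3).** Fix an arbitrary multiset $x$ and a colour $(a,c)$. Put $\sigma=\sigma(x)$.

First let $v$ be a random main letter. For (R1) to give $x+v$ the colour $(a,c)$, both $\lambda_v$ and $P_v(\sigma)$ must take prescribed values. These values determine the block that receives $\omega_v(\sigma)$, and this block must then take a prescribed old colour. The probability is at most $p/(qk)$.

Rules (R2) and (R3) require $\lambda_v=-\lambda(x)$, which has probability $1/k$. For the first coordinate of the colour to be $a$, the polynomial $P_v$ must also satisfy the relevant condition below.

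- Under (R3), $P_v(\sigma)$ must take a prescribed value. This has probability $1/q$.
- Under (R2) with $|B(x)|\le J$, by (4) we need $P_v(b)=a+j-P_x(b)$ for some $(b,j)\in B(x)$. This has probability at most $J/q$.
- Under (R2) with $|B(x)|>J$, fix $J+1$ pairs of $B(x)$ in advance. One of them, say $(b,j)$, must be absent from $B(x+v)$, which forces $P_v(b)=j$. This has probability at most $(J+1)/q$.

The entry $g_v$ does not affect which rule applies, the candidate, or the first coordinate. So under (R2) or (R3), given the other entries of $v$, the second coordinate is uniform in $\Gamma$. By (3), these two rules together contribute at most
$$\frac1k\cdot\frac{J+2}q\cdot\frac1{(k-1)l}\le\frac p{qk}\cdot\frac{J+2}{k-1}.$$

Now let $v=(z,\lambda)$ be a random seed letter. Under (R1) or (R3), we need $P_x(\sigma+z)=a$. Since $P_x$ is monic of degree $D$, this holds for at most $D$ values of $z$.

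Under (R2), we need $|B(x)|\le J$ and $z+z'=b-\sigma$ for some $z'\in Z$ and some first coordinate $b$ of a pair in $B(x)$. By the Sidon property, this holds for at most $2J$ values of $z$. So a random seed letter gives the colour $(a,c)$ with probability at most $(D+2J)/k^6$.

Weighting the two kinds of letters by their probabilities, we obtain (C3) with
$$p'K=(k+1)p\Big(1+\frac{J+2}{k-1}\Big)+\frac{D+2J}{k^2}.$$
Since $pk\ge1/2$, this is at most $(1+C_0/k)pk$ for an absolute constant $C_0$.

**Property (C4).** Let $x$ be a Poisson multiset of new letters with mean size $K$.

Each of the $k^7$ seed letters has multiplicity $\mathrm{Poisson}(k^{-3})$. Thus they appear independently, each with probability at least $k^{-3}/2$. Each count in (G2) is therefore binomial with mean at least $k/(8J)$. There are $O(k^3)$ counts, so (G2) fails with probability $e^{-\Omega(k)}$.

For (G1), generate for each $\lambda\in\mathbb Z_k$ an infinite sequence of independent main letters conditioned on $\lambda_v=\lambda$. We use three multisets, with all Poisson variables independent:

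- the main part of $x$ consists of the first $\mathrm{Poisson}(q(k+1))$ letters of each sequence;
- $x_0$ consists of the first $\lceil q(k+\frac12)\rceil$ letters of each sequence;
- $x_1$ consists of the first $\mathrm{Poisson}(qk)$ letters of each sequence.

By Poisson tail bounds, each of the inclusions $x_1\subseteq x_0$ and $x_0\subseteq x$ fails with probability at most $ke^{-\Omega(q/k)}\le ke^{-k}$.

Let $N_\sigma$ be the number of pairs in $B(x_0)$ with first coordinate $\sigma$. For fixed $\sigma$, the $qk$ blocks $x_1[\sigma,j,\lambda]$ are independent copies of $\Pi_\Omega(k)$. By (2), (4) and (C4) for the old code,
$$\Pr(N_\sigma\ge i)\le(qk\cdot k^{-100})^i+ke^{-k}\le2k^{-75i}\qquad(1\le i\le D).$$

The values of a uniform polynomial of degree less than $D$ at any $D$ distinct points are independent. The entries $\omega_v(\sigma)$ are also independent, and $x_0$ has a fixed number of letters for each $\lambda$. Hence any $D$ of the variables $N_\sigma$ are mutually independent.

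If $|B(x_0)|>J=D^2$, then either at least $D$ of the $N_\sigma$ are positive, or one of them is at least $D$. Thus
$$\Pr(|B(x_0)|>J)\le(2qk^{-75})^D+2qk^{-75D}\le k^{-5000}.$$
When $x_0\subseteq x$, we have $B(x)\subseteq B(x_0)$. So $x$ fails to be good with probability at most $k^{-5000}+e^{-\Omega(k)}$. Since $K\le k^{27}$, this is less than $K^{-100}$. ∎

**Proposition 6.** There is an absolute constant $C_1$ such that, for every sufficiently large real $R$, there is a $(k,p)$-code with $R/4\le k\le R$ and $pk\le C_1$.

*Proof.* Enlarge $k_0$ so that $k_0\ge4^{25}$ and $e^{-k}\le k^{-100}$ for all $k\ge k_0$. For each $k\ge k_0$ there is a trivial $(k,1)$-code: use one letter and one colour, and call the nonempty multisets good.

Put $R_0=4k_0$. For $R_0\le R\le R_0^{25}$, use the trivial code with $k=\lfloor R\rfloor$.

For $R>R_0^{25}$, recursively take the code for $R^{1/25}$. Its parameter satisfies $k\ge k_0$ and $k^{25}\le R\le(4k)^{25}$. By Bertrand's postulate, there is a prime $q$ with
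$$\frac R{4k(k+1)}\le q\le\frac R{2k(k+1)}.$$
Then $k^{20}\le q\le k^{24}$, and Lemma 5 gives a code with $R/4\le K\le R$.

Every code obtained in this way starts from a trivial code with $pk\le R_0^{25}$. Each application of Lemma 5 at least doubles $k$ and multiplies $pk$ by at most $1+C_0/k$. So $pk$ never exceeds $R_0^{25}e^{2C_0/k_0}$. ∎

## 5. Proof of Theorem 2

We must show that $\tau(r+1,r)=O(1/r)$, and we may assume that $r$ is large. Put $M=r^4$. We construct a family $\mathcal A$ for Lemma 4 with $s=1$ and $\alpha=O(1/r)$.

By Proposition 6, there is a $(k,p)$-code $(\Omega,h)$ with $r/40\le k\le r/10$ and $p\le40C_1/r$. By (3), $p\ge5/r$. By (C1) and (C4), a sample of any fixed number $m\ge r/5$ of independent letters fails to be good with probability at most
$$k^{-100}+\Pr(\mathrm{Poisson}(k)>2k)\le r^{-10}. \tag{5}$$

For every $U\subseteq[M]$, choose a uniformly random colour $c_U$ and a map $f_U:[M]\to\Omega$ whose values are random letters. All these colours and values are independent. We write $f_U(X)$ for the multiset of values of $f_U$ on $X$.

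A *cut* of $E\subseteq[M]$ is an ordered partition $(E',E'')$ of $E$ into an initial and a final segment, in either order. Call $E$ *accepted* if it has a cut whose parts differ in size by at most 2 and which satisfies
$$h(f_{E''}(E'))=c_{E''}.$$

For $X\subseteq[M]$ with $r/2\le|X|\le r+1$, let $X^-$ consist of its $\lfloor|X|/2\rfloor$ smallest elements, and let $X^+=X\setminus X^-$. Call $X$ *exceptional* if neither $f_{X^+}(X^-)$ nor $f_{X^-}(X^+)$ is good.

Let $\mathcal A$ consist of all accepted sets and all sets $X-u$ with $X$ exceptional and $u\in X$.

**Property (A1).** This is immediate for exceptional $X$. Otherwise, suppose that $f_{X^+}(X^-)$ is good; the other case is the same. By (C2), some $u\in X^-$ satisfies $h(f_{X^+}(X^--u))=c_{X^+}$. Then $X-u$ is accepted.

**Property (A2).** Fix $Y\subseteq[M]$ with $|Y|\le r-1$.

Suppose that $v\notin Y$ and $Y+v$ is accepted. Then there is a cut $(Y',Y'')$ of $Y$, with parts differing in size by at most 3, such that
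$$h(f_{Y''}(Y'+v))=c_{Y''}\qquad\text{or}\qquad h(f_{Y''+v}(Y'))=c_{Y''+v}.$$
There are at most 8 such cuts. Fix one, and let $v$ range over $[M]\setminus Y$.

Conditional on $c_{Y''}$ and the values of $f_{Y''}$ on $Y'$, the events on the left are independent. Each has probability at most $p$, by (C3). The events on the right are also independent, and each has probability $1/l\le p$, where $l$ is the number of colours.

For each of these at most 16 families of events, Chernoff's bound shows that more than $2pM$ occur with probability at most $e^{-pM/3}\le e^{-r^3}$. So, except with probability at most $16e^{-r^3}$, at most $32pM$ of the sets $Y+v$ are accepted.

Next suppose that $X=Y+v+w$ is exceptional, where $v,w\notin Y$ are distinct. The half of $X$ containing $v$ has the form $Y''\cup W$, where $(Y',Y'')$ is a cut of $Y$ and $W$ is $\{v\}$ or $\{v,w\}$. The other half is $Y'+w$ or $Y'$, so $|Y'|\ge r/4-2\ge r/5$. By (C1),
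$$f_{Y''\cup W}(Y')\text{ is not good}. \tag{6}$$

Consider the events (6) for all cuts of $Y$ with $|Y'|\ge r/5$ and all sets $W\subseteq[M]\setminus Y$ of size 1 or 2. There are at most $2rM^2=2r^9$ of them. They involve distinct maps $f_U$, so they are independent. By (5), their probabilities sum to at most 1.

By (2), fewer than $r^2$ of these events occur, except with probability at most $1/(r^2)!$. Each accounts for at most two elements $v$. In that case, at most $2r^2$ of the sets $Y+v$ arise by deleting one element from an exceptional set.

There are only $e^{O(r\log r)}$ sets $Y$. By a union bound, with positive probability (A2) holds with
$$\alpha=32p+2r^2/M=O(1/r).$$
Lemma 4 now gives
$$\tau(r+1,r)\le\alpha+r^{-3}+8\mu_1/r=O(1/r).\qquad ∎$$

## 6. Concluding remarks

For $0\le\ell\le r-1$, the $\ell$-degree Turán density of an $r$-graph lies between its codegree density and its ordinary Turán density [7]. So Theorem 2 and (1) show that all of these densities of $K_{r+1}^r$ are $1-\Theta(1/r)$, uniformly in $\ell$.

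The Lo–Markström conjecture holds for $r=2$ by Mantel's theorem and fails for $r\ge4$ by Theorem 1. The case $r=3$, which is the Czygrinow–Nagle conjecture, is not decided here. We have not optimised the constants in Theorems 1 and 2, and we do not know whether the logarithm in Theorem 3 can be removed for $s\ge2$.
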